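# Twelve-neighbour packings without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of L. Fejes Tóth's conjecture that a packing of congruent balls in ℝ³, in which every ball touches twelve others, consists of hexagonal layers. The earlier proofs depend on large computer enumerations. This one uses spherical trigonometry, Euler's formula and a double count.

## 1. Introduction

We use balls of diameter 1. A *packing* is a set $P\subset\mathbb R^3$ whose points have mutual distances at least 1. Two points *touch* if their distance is 1. A *hexagonal layer* is a congruent copy of the planar triangular lattice of side 1.

**Theorem.** *Let $P$ be a nonempty packing in which every point touches twelve others. Then $P$ is a union of parallel hexagonal layers, with consecutive layers at distance $\sqrt{2/3}$.*

**Previous proofs.** Fejes Tóth [2] conjectured this in 1969, and Hales proved it [5, 6]. Hales first shows that no distance in $P$ lies in $(1,1.26)$. This step uses the inequality $(L_{12})$, the core of his second proof of the Kepler conjecture [4]. Its proof involves about 25,000 graphs, linear programs, and hundreds of inequalities verified by interval arithmetic. A second computer enumeration then classifies the possible contact graphs.

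Böröczky and Szabó [1] gave a more geometric proof. They obtain their distance gap from the solution of the Tammes problem for thirteen points by Musin and Tarasov [9], which is also a large computer enumeration. I know of no earlier proof that avoids such a computation.

**What is new.** The proof below uses neither $(L_{12})$ nor the Tammes problem. It needs no enumeration of graphs, linear programming or interval arithmetic, and its few numerical constants can be checked on a pocket calculator. Even the fact that the kissing number is at most twelve is proved along the way.

Call two points of $P$ *near* if their distance lies in $(1,\sqrt2)$. The earlier proofs obtain a distance gap by studying the surroundings of one ball. We instead play different balls against each other.

- A point near $u$ forces a hole among the twelve points touching $u$.
- Such a hole forces some of those twelve points to be near each other.
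- With suitable weights, near pairs force strictly more weight than they carry. Summing over the packing shows that there are none.

This gives the optimal gap $\sqrt2$ directly, after which the layers are easy to find.

**Scope.** The paper [5] announces two theorems. We prove its Theorem 3, stated above, at full strength. We do not reprove $(L_{12})$ or the other theorem of [5], the strong dodecahedral conjecture.

**Borrowed ideas.** Area estimates for spherical triangles go back to the solutions of the thirteen spheres problem [7, 10]. Hales [6] applies them to Delaunay triangles of circumradius below $60^\circ$. The dissection in Section 4 is a spherical version of Marchal's cells [8]. The rounding in Lemma 2 is modelled on Gomory's cuts in integer programming. The exponential weights in Section 6 are a standard device for avoiding boundary terms.

## 2. Constants and functions of one variable

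Put
$$\alpha=\arccos\tfrac13=1.230959\ldots,\qquad q=2\pi-5\alpha=0.128388\ldots,\qquad A=3\alpha-\pi=0.551285\ldots,$$
$$\lambda=6-\frac{12\alpha}{\pi}=1.298081\ldots,\qquad \mu=\sqrt2-\lambda=0.116132\ldots,\qquad \tau=\frac{11}{27}.$$
The equilateral spherical triangle of side $60^\circ$ has angle $\alpha$ and area $A$. We have the exact identities
$$4\pi-20A=12q,\qquad (\lambda-1)\pi=A+3q.$$

The area $E=E(t_1,t_2,t_3)$ of a spherical triangle whose sides have cosines $t_i\in[0,\frac12]$ is given by the classical formula
$$\tan\frac E2=\frac{\Delta}{1+t_1+t_2+t_3},\qquad \Delta=\sqrt{1+2t_1t_2t_3-t_1^2-t_2^2-t_3^2}.$$
Differentiating, and using $(1+\sum t_i)^2+\Delta^2=2\prod(1+t_i)$, gives
$$\frac{\partial E}{\partial t_1}=-\frac{1+t_1-t_2-t_3}{(1+t_1)\Delta}.\tag{1}$$

For $0\le t\le\frac12$, consider the isosceles triangle with side cosines $t,\frac12,\frac12$. Its value of $\Delta$ and its apex angle are
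$$\Delta_0(t)=\sqrt{(1-t)(\tfrac12+t)}\in\Big[\tfrac1{\sqrt2},\tfrac34\Big],\qquad \theta(t)=\arccos\frac{4t-1}{3}.$$
We have $\theta'=-1/\Delta_0$ and $\theta(\frac12)=\alpha$. Since $\cos4\alpha=17/81$, we also have $\theta(\tau)=\alpha+q$. For $t\le\frac12$ define
$$F(t)=\begin{cases}E(0,\frac12,\frac12)-E(t,\frac12,\frac12),&t\ge0,\\0,&t\le0,\end{cases}\qquad
\kappa(t)=\begin{cases}\alpha+q-\theta(t),&t\ge\tau,\\0,&t\le\tau,\end{cases}$$
and put $D=F-\kappa$. As $E(0,\frac12,\frac12)=\pi-2\alpha$, we get
$$F(\tfrac12)=\kappa(\tfrac12)=q,\qquad F(\tau)=\pi-2\alpha-2\arctan\frac{14\sqrt2}{65}=0.08833\ldots.$$
By (1),
$$F'(t)=\frac{t}{(1+t)\Delta_0(t)}\qquad(0\le t\le\tfrac12).$$

On $[\tau,\frac12]$ we have $F'=\frac t{1+t}\kappa'$, and $\frac{11}{38}\le\frac t{1+t}<1$. Integrating from $t$ to $\frac12$ gives
$$\tfrac{11}{38}\,(q-\kappa)\le q-F\le q-\kappa.\tag{2}$$
This also holds for $t\le\tau$, where $\kappa=0$ and $0\le F\le F(\tau)$. In particular $D\ge0$. Note that $D(t)=0$ for $t=\frac12$ and for $t\le0$.

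Finally, for $0\le t\le\frac12$ put
$$H(t)=0.39\,s+1.178\,s^2,\qquad s=\min(t,\tau).$$

**Lemma 1.** *We have $H\ge1.002\cdot4D$ on $[0,\frac12]$, and $H\ge1.002\cdot5D$ on $[0.44,\frac12]$.*

*Proof.* On $[0,\tau]$ we have $D=F$ and
$$F''=\frac1{(1+t)^2\Delta_0}-\frac{t(1-4t)}{4(1+t)\Delta_0^3}\ge\frac43\Big(\frac{27}{38}\Big)^2-\frac{\sqrt2}{32}>0.6.$$
So $H-4.008D$ is concave on this interval. It vanishes at $0$, and it is positive at $\tau$ because
$$H(\tau)>0.3544>4.008\cdot0.0884.$$
Hence it is nonnegative on $[0,\tau]$.

On $[\tau,\frac12]$ the function $H$ is constant and $D'=-1/((1+t)\Delta_0)<0$. This proves the first claim. For $t\ge0.44$ we have $|D'|\le\sqrt2/1.44<1$, so $D(t)\le\frac12-t\le0.06$. This proves the second. ∎

## 3. An angle count

A *code* is a finite set $X\subset S^2$ with $x\cdot y\le\frac12$ for all distinct $x,y\in X$. It is *maximal* if no point can be added, that is, if every point of $S^2$ is at distance less than $60^\circ$ from $X$. Every code extends to a maximal one.

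A pair $\{x,y\}\subset X$ is *short* if $x\cdot y>0$. In sums over pairs, the pairs are unordered and $F,\kappa,D$ are evaluated at $x\cdot y$. Only short pairs contribute to sums of these three functions.

If $\{x,y\}$ is short and $z$ is any other point of $X$, then
$$z\cdot(x+y)\le1<x\cdot(x+y)=y\cdot(x+y).\tag{3}$$

**Lemma 2.** *A maximal code with $n$ points has a set $\mathcal E$ of $3n-6$ pairs, containing all short pairs, such that*
$$\sum_{\mathcal E}(q-\kappa)\ge6q.$$

*Proof.* By maximality, the origin is interior to the convex hull of the code, and each facet is inscribed in a circle of spherical radius less than $60^\circ$. Triangulate the facets by diagonals and project them to $S^2$. Let $\mathcal E$ be the edge set of this triangulation. It has $3n-6$ elements, and by (3) it contains all short pairs. All edges have length in $[60^\circ,120^\circ)$.

We need two bounds on the angles of the triangles.

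*(a) Every angle is less than $2\alpha$.* In a triangle of circumradius $r<60^\circ$, let $b$ be the angle between a side of length $a$ and the radius at one of its ends. Then
$$\cos b=\frac{\tan(a/2)}{\tan r}>\frac{\tan30^\circ}{\tan60^\circ}=\frac13.$$
Each angle of the triangle is at most the sum of two such angles $b$.

*(b) An angle $\psi$ opposite a side with cosine $t>\tau$ is at most $\alpha+q-\kappa(t)$.* The other two side cosines satisfy $|t_2|,|t_3|\le\frac12$, so $t_2t_3\le\frac14<t$. Hence
$$\cos\psi=\frac{t-t_2t_3}{\sqrt{(1-t_2^2)(1-t_3^2)}}\ge\frac{t-t_2t_3}{1-t_2t_3}\ge\frac{t-\frac14}{\frac34}=\cos\theta(t).$$

Now take a vertex of degree $k$. We claim that the sum of $q-\kappa$ over the $k$ sides opposite to it is at least $(6-k)q$.

Suppose that exactly $j$ of these sides have cosine at most $\tau$. They contribute $jq$. Let $S\ge0$ be the contribution of the other sides. If $k+j\ge6$, the claim is clear. Otherwise, (a) and (b) give $2\pi\le(k+j)\alpha+S$. Therefore
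$$S\ge q+(5-k-j)\alpha\ge(6-k-j)q,$$
and the claim follows.

Sum the claim over all vertices. Each edge is opposite two angles, and $\sum(6-k)=12$. ∎

## 4. An area count

For a nonempty code $X$, let $U$ be the area of the set of points of $S^2$ at distance more than $45^\circ$ from $X$. Let $L$ be the length of the set of points at distance exactly $45^\circ$ from $X$. The latter set consists of finitely many circular arcs and points.

**The dissection.** The *cell* of $x\in X$ is the set of points within $45^\circ$ of $x$ for which $x$ is a nearest point of $X$. It is convex. Its boundary consists of arcs of radius $45^\circ$ and one geodesic segment for each short pair $\{x,y\}$. That segment is shared with the cell of $y$. By (3), it contains the midpoint of $xy$ in its relative interior.

Join $x$ to these midpoints and to the ends of these segments. This cuts its cell into right triangles and circular *sectors*. We regroup the right triangles as follows. Let $p$ be an end of the segment belonging to $\{x,y\}$.

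- Suppose $p$ is at distance $45^\circ$ from $x$. The right triangle and its mirror image in the cell of $y$ form the isosceles triangle $xyp$. We call it a *flap* with base $xy$.
- Suppose $p$ is closer to $x$. Then $p$ has a third nearest point $z\in X$. It has no fourth, since four points on a circle of Euclidean radius less than $1/\sqrt2$ include two at distance less than 1. The three pairs in $\{x,y,z\}$ are short, and the six right triangles around $p$ form the triangle $xyz$. We call it a *small triangle*.

Thus the set of points within $45^\circ$ of $X$ is tiled by sectors, flaps and small triangles. On each of its two sides, the arc joining a short pair is either the base of a flap or a side of a small triangle. The circular arcs of the sectors have total length $L$.

**Lemma 3.** *For every code with $n\ge1$ points,*
$$\lambda U+\mu L\le4\pi-(2n-4)(A+3q)+2\sum_{\text{pairs}}F.$$

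*Proof.* Give each tile the weight
$$\lambda\cdot(\text{its area})-(\lambda-1)\cdot(\text{the sum of its angles at points of }X).$$
The total weight is
$$\lambda(4\pi-U)-2\pi n(\lambda-1)=4\pi-(2n-4)(A+3q)-\lambda U.$$
It suffices to show that this total is at least $\mu L-2\sum F$. We treat the three kinds of tile in turn.

*Sectors.* A sector of angle $s$ has area $(1-1/\sqrt2)s$ and arc length $s/\sqrt2$. Its weight is $(1-\lambda/\sqrt2)s$, which is $\mu$ times its arc length.

*Small triangles.* A small triangle with side cosines $t_1,t_2,t_3$ has weight $E-A-3q$. We show that this is at least $-\sum F(t_i)$.

For $(t_1,t_2,t_3)\in[0,\frac12]^3$, put $\eta=1-t_2-t_3\ge0$. Then
$$\begin{aligned}
\Delta^2&=(1-t_1)\Big(1+t_1-\tfrac12(t_2+t_3)^2\Big)-\tfrac12(1+t_1)(t_2-t_3)^2\\
&\le(1-t_1)(\tfrac12+t_1+\eta)\le(1+\eta)^2\Delta_0(t_1)^2.
\end{aligned}$$
Since $t_1(1+\eta)\le t_1+\eta$, formula (1) gives
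$$\frac{\partial}{\partial t_1}\Big(E+\sum F(t_i)\Big)=\frac1{1+t_1}\Big(\frac{t_1}{\Delta_0(t_1)}-\frac{t_1+\eta}{\Delta}\Big)\le0.$$
By symmetry, $E+\sum F(t_i)$ is smallest at $(\frac12,\frac12,\frac12)$, where it equals $A+3q$.

*Flaps.* Let a flap have base cosine $t$, base angles $\beta$ and apex angle $\gamma$. Its legs have length $45^\circ$, so the laws of cosines and sines give $\cos^2(\gamma/2)=t$ and $\sin^2\beta=2t/(1+t)$. Its weight is
$$G(t)=2\beta-\lambda(\pi-\gamma)=2\arcsin\sqrt{\frac{2t}{1+t}}-2\lambda\arcsin\sqrt t.$$
We show that $G\ge-F$.

We have $G(0)=0$ and $G(\frac12)=\pi-\alpha-\lambda\pi/2=-q$. So $G+F$ vanishes at both ends of $[0,\frac12]$. Moreover,
$$(1+t)\sqrt{t(1-t)}\;(G+F)'=\mu-\lambda t+t\sqrt{\frac{2t}{1+2t}}.$$
The right side is decreasing, because its derivative is
$$-\lambda+\sqrt{\frac{2t}{1+2t}}\,\Big(1+\frac1{2+4t}\Big)\le-\lambda+\frac3{2\sqrt2}<0.$$
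Hence $G+F$ first increases and then decreases, so it is nonnegative.

Adding the three estimates counts each short pair twice, which proves the lemma. ∎

**Proposition 4.** *A code has at most twelve points. Every code with twelve points satisfies*
$$\lambda U+\mu L\le2\sum_{\text{pairs}}D.\tag{4}$$

*Proof.* For a maximal code with $n$ points, take $\mathcal E$ from Lemma 2. Since $|\mathcal E|=3n-6$, Lemma 3 can be written as
$$\lambda U+\mu L+2\sum_{\mathcal E}(q-F)\le4\pi-(2n-4)A.\tag{5}$$
By (2) and Lemma 2, the left side is at least $\frac{11}{38}\cdot12q>0.445$. If $n\ge13$, the right side is at most $4\pi-22A<0.439$. Hence $n\le12$.

A code with twelve points is therefore maximal. For such a code the right side of (5) is $12q$, which by Lemma 2 is at most $2\sum_{\mathcal E}(q-\kappa)$. This gives (4). ∎

For twelve points, Lemma 2 reads $\sum\kappa\le24q$. It thus contains the bound of 24 touching pairs due to Flatley, Tarasov, Taylor and Theil [3].

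## 5. Near points make holes

From now on $P$ is as in the Theorem. For $u\in P$, the set
$$X_u=\{v-u: v\in P,\ |v-u|=1\}$$
is a code with twelve points. For distinct $v,w\in P$ put
$$t_{vw}=1-\tfrac12|v-w|^2.$$
Then $v,w$ are near exactly when $0<t_{vw}<\frac12$. If both touch $u$, then $t_{vw}=(v-u)\cdot(w-u)$.

**Lemma 5.** *For the code $X_u$,*
$$\lambda U+\mu L\ge\sum_{v\text{ near }u}H(t_{uv}).$$

*Proof.* Take $u=0$. For each $v$ near $u$, let $K_v\subset S^2$ be the cap of radius $\arcsin\frac13<20^\circ$ centred at $v/|v|$.

*The caps are disjoint.* Let $v,v'$ be distinct points near $u$, of lengths $\ell,\ell'$. Then
$$2v\cdot v'\le\ell^2+\ell'^2-1\le\tfrac32\ell\ell'.$$
By convexity in each variable, the second inequality need only be checked for $\ell,\ell'\in\{1,\sqrt2\}$, where it holds. So the centres of the caps have inner product at most $\frac34$, which is less than $\frac79=\cos(2\arcsin\frac13)$.

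It remains to show that each $K_v$ contributes at least $H(t)$ to $\lambda U+\mu L$, where $t=t_{uv}$. Put $z=v/|v|$ and $\sigma=\frac12\min(t,\tau)$. For $x\in X_u$, the condition $|v-x|\ge1$ gives
$$z\cdot x\le\frac{|v|}2=\sqrt{\frac{1-t}2}<\cos45^\circ.\tag{6}$$

*At most five points of $X_u$ matter.* Call $x\in X_u$ *relevant* if its distance $R$ from $z$ is at most $65^\circ$. Only relevant points can be within $45^\circ$ of $K_v$. Write such a point as $x=z\cos R+e_x\sin R$, with $e_x$ a unit vector perpendicular to $z$. By (6), $R>45^\circ$.

If two relevant points $x,x'$ had $e_x\cdot e_{x'}\ge\frac12$, then
$$x\cdot x'\ge\tfrac12\big(\cos(R-R')+\cos R\cos R'\big)\ge\tfrac12(\cos20^\circ+\cos^265^\circ)>\tfrac12.$$
So the directions $e_x$ are more than $60^\circ$ apart, and there are at most five of them.

If $p\in S^2$ is within $45^\circ$ of a relevant point $x$, then it is within $135^\circ-R$ of $e_x$. By (6),
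$$p\cdot e_x\ge\sin(R-45^\circ)\ge\frac{\sqrt{1+t}-\sqrt{1-t}}2\ge\frac t2\ge\sigma.\tag{7}$$

*Integration along meridians.* Use polar coordinates about $z$. Let $\varphi$ be the azimuth and $\rho$ the sine of the distance from $z$. On $K_v$ we have $\rho\le\frac13$, the area element is at least $\rho\,d\rho\,d\varphi$, and the length element is at least $\rho\,|d\varphi|$.

Let $\delta(\varphi)$ be the minimum of $\pi/5$ and the angles between the direction $\varphi$ and the relevant directions $e_x$. Put $g(\rho)=\mu\rho+\lambda\rho^2/2$. Follow the meridian $\varphi$ outward from $z$. There are two cases.

- It reaches a point of $K_v$ at distance $45^\circ$ from $X_u$. At the first such point, (7) gives $\rho\ge\sigma\sec\delta$. The area up to this point and the length at this point together contribute at least $g(\sigma\sec\delta)\,d\varphi$.
- It reaches no such point. Then the area alone contributes at least $(\lambda/18)\,d\varphi$. This again exceeds $g(\sigma\sec\delta)\,d\varphi$, because $\sigma\sec\delta\le\frac{11}{54}\sec36^\circ<0.252$ and $g(0.252)<0.071<\lambda/18$.

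There are at most five directions $e_x$, so for $0\le s<\pi/5$ the set $\{\varphi:\delta(\varphi)\le s\}$ has measure at most $10s$. Since $g(\sigma\sec s)$ increases with $s$, the contribution of $K_v$ is at least
$$\int_0^{2\pi}g(\sigma\sec\delta)\,d\varphi\ge10\int_0^{\pi/5}g(\sigma\sec s)\,ds=(10\mu\ln\tan63^\circ)\,\sigma+(5\lambda\tan36^\circ)\,\sigma^2.$$
The two coefficients are $0.7830\ldots$ and $4.7155\ldots$. So the contribution is at least $0.78\sigma+4.712\sigma^2=H(t)$. ∎

## 6. There are no near pairs

**Proposition 6.** *Any two distinct points of $P$ are at distance $1$ or at least $\sqrt2$.*

*Proof.* Proposition 4 and Lemma 5 give, for every $u\in P$,
$$\sum_{v\text{ near }u}H(t_{uv})\le2\sum_{\substack{\{v,w\}\text{ near}\\ v,w\text{ touch }u}}D(t_{vw}).\tag{8}$$

Let $e=\{v,w\}$ be a near pair with midpoint $c_e$, and write $t_e=t_{vw}$. Let $m_e$ be the number of points of $P$ touching both $v$ and $w$. These points lie on a circle with centre $c_e$ and radius $r=\sqrt{(1+t_e)/2}<1$, so $m_e\le5$. If $m_e=5$, then $2r\sin36^\circ\ge1$, which means $t_e\ge1/\sqrt5>0.44$. In every case Lemma 1 gives
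$$m_eD(t_e)\le\frac{H(t_e)}{1.002}.\tag{9}$$

Choose $b>1$ with $b^2<1.002$. Multiply (8) by $b^{-|u|}$ and sum over $u\in P$. The sums converge, because a ball of radius $R\ge1$ contains $O(R^3)$ points of $P$ and both sides of (8) are bounded.

A near pair $e$ occurs on the left for two points $u$, and on the right for $m_e$ points $u$. All these points are within distance 1 of $c_e$. Put
$$W=\sum_{e\text{ near}}H(t_e)\,b^{-|c_e|}<\infty.$$
Using (9), we obtain
$$2b^{-1}W\le2b\sum_{e\text{ near}}m_eD(t_e)\,b^{-|c_e|}\le\frac{2b}{1.002}\,W.$$
As $b^2<1.002$, this forces $W=0$. Every term of $W$ is positive, so there are no near pairs. ∎

## 7. Proof of the Theorem

**Step 1: the triangles around an edge.** By Proposition 6, distinct points of $X_u$ have inner product $\frac12$ or at most $0$. So the right side of (4) vanishes. Hence $L=0$, and the dissection for $X_u$ has no sectors.

All short pairs are now at distance $60^\circ$. So the small triangles have angles $\alpha$, and the flaps have base angles $(\pi-\alpha)/2$. At a point of $X_u$, the angle between consecutive short arcs is filled by one small triangle or by two flaps. It therefore equals $\alpha$ or $\pi-\alpha$. The only solution of $i\alpha+j(\pi-\alpha)=2\pi$ in nonnegative integers is $i=j=2$.

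Call three mutually touching points of $P$ a *contact triangle*. We have shown that every touching pair lies in exactly four contact triangles. The successive dihedral angles between them are, in cyclic order,
$$\text{(I)}\quad\alpha,\ \pi-\alpha,\ \alpha,\ \pi-\alpha\qquad\text{or}\qquad\text{(II)}\quad\alpha,\ \alpha,\ \pi-\alpha,\ \pi-\alpha.$$
Such an angle equals $\alpha$ exactly when its two triangles are faces of a regular tetrahedron with vertices in $P$.

**Step 2: one layer.** Call a contact triangle *even* if it is a face of zero or two such tetrahedra. In case (I), none of the four triangles is even, and they form two coplanar pairs. In case (II), exactly two are even, and these two are coplanar.

So an even triangle has a coplanar even triangle across each of its edges. If there are no even triangles, then every edge is of type (I), and every contact triangle has a coplanar contact triangle across each of its edges. In either case, repeatedly crossing edges from a suitable triangle tiles a plane. Thus $P$ contains a hexagonal layer.

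**Step 3: the other layers.** This step is standard; compare [4, §1.3]. Let $\Lambda\subset P$ be a hexagonal layer with unit normal $\nu$. Take $u\in\Lambda$, and let $x_1,\dots,x_6\in X_u$ be the regular hexagon coming from $\Lambda$.

Let $p$ be one of the other six points of $X_u$. Unless $p=\pm\nu$, it has positive inner product with two consecutive vectors $x_i,x_{i+1}$. Both products must equal $\frac12$, so
$$p=\tfrac13(x_i+x_{i+1})\pm\sqrt{\tfrac23}\;\nu.$$
On its own side of the plane, such a point is at distance less than 1 from the pole and from the analogous points with index $i\pm1$. So each side contains at most three of the six points, and hence exactly three. They lie over the centroids of alternate triangles at $u$.

The triangles of $\Lambda$ fall into two translation classes. On a given side of $\Lambda$, the occupied triangles at $u$ are the three of one class. Adjacent points of $\Lambda$ share a triangle of each class, so they select the same class. Hence, on each side of $\Lambda$, the packing contains a full hexagonal layer at distance $\sqrt{2/3}$.

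Repeating this gives a stack of layers in $P$ that is infinite in both directions. Every point of $\mathbb R^3$ is within distance $\sqrt{\frac16+\frac13}<1$ of a point of the stack. So $P$ has no other points. ∎
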